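\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\tr}{Tr}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[An elementary proof of the orthonormal Strichartz inequality]{An elementary proof of the Strichartz inequality for orthonormal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Strichartz inequality for orthonormal functions of Frank, Lewin, Lieb and Seiringer, with the optimal Schatten exponent and in the full range found by Frank and Sabin. One partition of the time axis into three sets shows that the best constant $M$ satisfies $M\leq\theta M+C$ with $\theta<1$. The proof uses no interpolation theorem, no Hardy--Littlewood--Sobolev inequality and no Strichartz inequality for a single function.
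\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The spatial density of $N$ freely evolving fermions is $\sum_{j=1}^N|e^{it\Delta}u_j|^2$, where the initial states $u_j\in L^2(\R^d)$ are orthonormal. Estimating this sum term by term ignores the orthogonality and gives a bound that is linear in $N$. Lieb and Thirring~\cite{LT} showed that orthogonality improves the dependence on $N$ in inequalities of Sobolev type. Frank, Lewin, Lieb and Seiringer~\cite{FLLS} discovered the same effect for the Strichartz inequality~\cite{Str}. A special case of their theorem is
\[
\bigg\|\sum_{j=1}^N|e^{it\Delta}u_j|^2\bigg\|_{L^{1+2/d}(\R\times\R^d)}\leq C\,N^{\frac{d+1}{d+2}}.
\]

In this note we derive the whole theorem from the pointwise bound on the Schr\"odinger kernel, using the triangle inequality, H\"older's inequality and the pigeonhole principle. All the exponents are treated at once. Section~\ref{sec:results} contains the statements and a comparison with earlier arguments, and Section~\ref{sec:proofs} contains the complete proof.

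\section{The inequality and its dual form}\label{sec:results}

\subsection{The inequality for orthonormal functions}
We abbreviate the space $L^p_t(\R,L^q_x(\R^d))$ to $L^p_tL^q_x$, and a prime denotes the dual exponent.

\begin{theorem}[Orthonormal Strichartz inequality~\cite{FLLS,FS}]\label{thm:u}
Let $d\geq1$ and
\begin{equation}\label{eq:range}
1<q<\frac{d+1}{d-1},\qquad \frac2p+\frac dq=d,
\end{equation}
where the upper bound means $q<\infty$ if $d=1$. There is a constant $C_{d,q}$ such that
\begin{equation}\label{eq:u}
\boxed{\bigg\|\sum_j n_j\,|e^{it\Delta}u_j|^2\bigg\|_{L^p_tL^q_x}\leq C_{d,q}\bigg(\sum_j|n_j|^{\frac{2q}{q+1}}\bigg)^{\frac{q+1}{2q}}}
\end{equation}
for every finite or infinite orthonormal system $(u_j)$ in $L^2(\R^d)$ and all $(n_j)\subset\C$.
\end{theorem}

The main theorem of~\cite{FLLS} is the case $1<q\leq1+2/d$, which is contained in~\eqref{eq:range} since $(d+2)(d-1)<d(d+1)$. The remaining exponents are due to Frank and Sabin~\cite{FS}. By~\cite[Props.~1 and~2]{FLLS}, the exponent $2q/(q+1)$ cannot be increased, and~\eqref{eq:u} fails at $q=(d+1)/(d-1)$.

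\subsection{The dual inequality}
The Schatten norm $\norm{X}_{\gS^m}$ is the $\ell^m$ norm of the singular values of $X$. Throughout the paper we set $m:=2q'$. Then $m'=2q/(q+1)$, and~\eqref{eq:range} becomes
\begin{equation}\label{eq:exponents}
d+1<m<\infty,\qquad \frac1p=\frac dm.
\end{equation}
In particular $m>2$, $1<p<\infty$ and
\begin{equation}\label{eq:delta}
\delta:=\frac1{p'}-\frac1m=1-\frac{d+1}{m}>0.
\end{equation}

\begin{theorem}[Dual form~\cite{FLLS,FS}]\label{thm:V}
With the exponents and the constant of Theorem~\ref{thm:u}, every $V\in L^{p'}_tL^{q'}_x$ satisfies
\begin{equation}\label{eq:V}
\boxed{\norm{\int_\R e^{-it\Delta}V(t,x)e^{it\Delta}\,dt}_{\gS^{m}}\leq C_{d,q}\norm{V}_{L^{p'}_tL^{q'}_x}}
\end{equation}
where the integral is understood in the weak sense.
\end{theorem}

Here is the idea of the proof. Let $M$ be the best constant in~\eqref{eq:V}, and cut a potential $V\geq0$ of norm one, in time, into two pieces of norm $2^{-1/p'}$. If the two resulting operators had orthogonal ranges, their sum would have norm at most $2^{1/m-1/p'}M=2^{-\delta}M$, which is less than $M$. The ranges are not orthogonal. However, if we leave a gap in time between the pieces, dispersion bounds the error by a constant that does not involve $M$. The gap can be placed where $V$ is small, and then it costs only a small multiple of $M$.

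\subsection{Earlier proofs}
The proof in~\cite{FLLS} expands the trace of the $(d+2)$th power of the operator in~\eqref{eq:V}. It bounds the integrand by the Kato--Seiler--Simon inequality and the $(d+2)$-fold time integral by the multilinear Hardy--Littlewood--Sobolev inequality. This gives $q=1+2/d$, and complex interpolation gives the smaller $q$.

The simplest earlier proof that we know is that of Frank and Sabin~\cite{FS}; see~\cite{BLN,FLL,Hos,Ngu} for variants and extensions. They embed the measure on the paraboloid in an analytic family of distributions, compute the space-time Fourier transforms of this family, and apply Stein's interpolation theorem in Schatten spaces. The mixed norms require in addition the Hardy--Littlewood--Sobolev inequality or, for $q<1+2/d$, a second interpolation.

Recently Hadama and Toyoshima~\cite{HT} proved the weak Schatten bound at the end point $m=d+1$ for $d\geq2$, from which Theorem~\ref{thm:u} follows in these dimensions by interpolation. Their argument is the closest to ours in spirit, since it uses dispersion only for separated times and absorbs the rest. It decomposes $V$ into dyadic levels, the time axis into intervals adapted to each pair of levels, and the spectrum into dyadic bands. We do not recover their end point result.

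The proof below replaces the multilinear inequality, the analytic family and the multiscale decompositions by one partition of $\R$ into three sets. With~\cite{FLLS} it shares the dual formulation and a bound of Kato--Seiler--Simon type at two fixed times, which we prove from scratch by the tensor power trick (see~\cite{Tao}).

Several other ingredients have well-known sources. Dividing time according to the mass of a function, in order to profit from a strict inequality between two exponents, is the mechanism of the Christ--Kiselev lemma~\cite{CK}. Choosing an almost empty shell around an interval of concentration is familiar from Lions' concentration-compactness method~\cite{Lions}, and bounding a best constant in terms of itself is familiar from induction on scales. The operator inequality~\eqref{eq:block} below is a form of one due to Kittaneh~\cite{Kit}. Finally, the asymptotic orthogonality of potentials that are far apart in time was used in~\cite[Sec.~1.2]{FS2} to obtain a necessary condition on the exponents. Here a quantitative version of it proves the inequality itself.

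\section{Proofs}\label{sec:proofs}

We use the following basic facts on Schatten spaces~\cite[Chaps.~1--3]{Simon}. The norm of $\gS^r$ satisfies the triangle inequality for $r\geq1$. For $1<r<\infty$, the trace pairing identifies $\gS^r$ isometrically with the dual of $\gS^{r'}$. The operators $X$ and $X^*$ have the same non-zero singular values. The $\gS^2$ norm of an integral operator is the $L^2$ norm of its kernel.

A Borel function is called \emph{simple} if it takes finitely many values and vanishes outside a bounded set.

\subsection{Proof of Theorems~\ref{thm:u} and~\ref{thm:V}: bounding the best constant}

\subsubsection*{Step 1. A finite constant}
We regularize the problem so that the best constant is finite from the start. Fix $\eps>0$ and a cube $Q\subset\R\times\R^d$. For a simple function $V\geq0$ supported in $Q$ and a Borel set $S\subset\R$, define
\[
R(t):=\sqrt{V(t,x)}\;e^{(\eps+it)\Delta},\qquad B_S:=\int_S R(t)^*R(t)\,dt\geq0,
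\]
and put $v(t):=\norm{V(t,\cdot)}_{L^{q'}}$. By Plancherel's theorem,
\[
\norm{R(t)}_{\gS^2}^2=(8\pi\eps)^{-d/2}\int_{\R^d}V(t,x)\,dx.
\]
Hence the integral defining $B_S$ converges in $\gS^1$, and H\"older's inequality on $Q$ gives
\[
\norm{B_\R}_{\gS^m}\leq\tr B_\R=(8\pi\eps)^{-d/2}\norm{V}_{L^1(Q)}\leq c_{\eps,Q}\norm{v}_{L^{p'}}.
\]
Let $M<\infty$ be the supremum of $\norm{B_\R}_{\gS^m}$ over all such $V$ with $\norm{v}_{L^{p'}}=1$. We shall bound $M$ independently of $\eps$ and $Q$.

\subsubsection*{Step 2. Absorption}
Take such a $V$ with $\norm{v}_{L^{p'}}=1$, and consider the probability measure $d\mu:=v(t)^{p'}dt$. The definition of $M$, applied to a multiple of $\mathbf 1_S(t)V(t,x)$, shows that
\begin{equation}\label{eq:local}
\norm{B_S}_{\gS^m}\leq M\mu(S)^{1/p'}
\end{equation}
for every Borel set $S$. We combine this with two lemmas, which are proved in the next two subsections.

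\begin{lemma}[Almost orthogonality]\label{lem:orth}
If $\norm{v}_{L^{p'}}=1$, then for all disjoint Borel sets $E,F\subset\R$,
\[
\norm{B_E+B_F}_{\gS^m}\leq\Big(\norm{B_E}_{\gS^m}^m+\norm{B_F}_{\gS^m}^m\Big)^{\frac1m}+2\left(\int_E\int_F\frac{ds\,dt}{|t-s|^2}\right)^{\frac1{2p}}.
\]
\end{lemma}

\begin{lemma}[Cutting the time axis]\label{lem:cut}
Let $\mu$ be a compactly supported probability measure on $\R$ without atoms, and let $k\geq1$ be an integer. There is a partition of $\R$ into Borel sets $E,F,G$ such that
\[
\mu(E)\leq\frac23,\qquad \mu(F)\leq\frac23,\qquad\mu(G)\leq\frac1k,\qquad\int_E\int_F\frac{ds\,dt}{|t-s|^2}\leq8k.
\]
\end{lemma}

Let $E,F,G$ be given by Lemma~\ref{lem:cut}. Since $m/p'=1+m\delta$ with $\delta>0$, the bound~\eqref{eq:local} gives
\[
\norm{B_E}_{\gS^m}^m+\norm{B_F}_{\gS^m}^m\leq M^m\Big(\mu(E)^{1+m\delta}+\mu(F)^{1+m\delta}\Big)\leq (2/3)^{m\delta}M^m,
\]
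as well as $\norm{B_G}_{\gS^m}\leq k^{-1/p'}M$. Writing $B_\R=(B_E+B_F)+B_G$ and using Lemma~\ref{lem:orth}, we find
\[
\norm{B_\R}_{\gS^m}\leq\theta M+2(8k)^{\frac1{2p}},\qquad \theta:=(2/3)^\delta+k^{-1/p'}.
\]
Fix $k$, depending only on $d$ and $q$, so large that $\theta<1$. We take the supremum over $V$ and, since $M$ is finite, conclude that
\begin{equation}\label{eq:M}
M\leq C_{d,q}:=\frac{2(8k)^{\frac1{2p}}}{1-\theta}.
\end{equation}

\subsubsection*{Step 3. Duality}
By the triangle inequality and monotone convergence, it suffices to prove~\eqref{eq:u} for a finite system with $n_j\geq0$. Let $\gamma=\sum_jn_j|u_j\rangle\langle u_j|$. For every simple $V\geq0$ and every $\eps>0$, the bound~\eqref{eq:M} gives
\[
\iint V\sum_jn_j\,|e^{(\eps+it)\Delta}u_j|^2\,dx\,dt=\tr(\gamma B_\R)\leq C_{d,q}\norm{(n_j)}_{\ell^{m'}}\norm{V}_{L^{p'}_tL^{q'}_x}.
\]
As $\eps\to0$, we have $e^{(\eps+it)\Delta}u_j\to e^{it\Delta}u_j$ in $L^2(\R^d)$, uniformly in $t$. The bound on the integral therefore holds for $\eps=0$, and it extends to all $V\geq0$ by monotone convergence. Taking the supremum over $V\geq0$ of norm one proves Theorem~\ref{thm:u}.

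Now let $V\in L^{p'}_tL^{q'}_x$ be complex-valued, and let $\gamma=\sum_jn_j|u_j\rangle\langle w_j|$ be the singular value decomposition of a finite-rank operator. The Cauchy--Schwarz inequality in $j$, H\"older's inequality and~\eqref{eq:u} for the two systems $(u_j)$ and $(w_j)$ yield
\[
\iint|V|\sum_jn_j\,|e^{it\Delta}u_j|\,|e^{it\Delta}w_j|\,dx\,dt\leq C_{d,q}\norm{\gamma}_{\gS^{m'}}\norm{V}_{L^{p'}_tL^{q'}_x}.
\]
For $\gamma$ of rank one, this shows that the weak integral in~\eqref{eq:V} defines a bounded operator $B$. For general $\gamma$ the left side dominates $|\tr(\gamma B)|$, and Theorem~\ref{thm:V} follows.\qed

\begin{remark}
The restriction $q<(d+1)/(d-1)$ is exactly the condition $\delta>0$ that allows us to make $\theta<1$. Thus the argument stops at the same exponent as the inequality does.
\end{remark}

\subsection{Proof of Lemma~\ref{lem:orth}: almost orthogonality}
Define an operator $Z$ from $L^2(\R^d)$ to $L^2(\R^d)\oplus L^2(\R^d)$ by $Zu=(B_E^{1/2}u,B_F^{1/2}u)$. Then $Z^*Z=B_E+B_F$ has the same Schatten norms as
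\[
ZZ^*=\begin{pmatrix}B_E&B_E^{1/2}B_F^{1/2}\\[2pt] B_F^{1/2}B_E^{1/2}&B_F\end{pmatrix}.
\]
Separating the diagonal from the two other entries, we obtain
\begin{equation}\label{eq:block}
\norm{B_E+B_F}_{\gS^m}\leq\Big(\norm{B_E}_{\gS^m}^m+\norm{B_F}_{\gS^m}^m\Big)^{\frac1m}+2\,\big\|B_E^{1/2}B_F^{1/2}\big\|_{\gS^m}.
\end{equation}

We have to estimate the last term. For any bounded operator $X$, the triangle inequality in $\gS^{m/2}$ gives
\[
\big\|B_S^{1/2}X\big\|_{\gS^m}^2=\norm{\int_SX^*R(t)^*R(t)X\,dt}_{\gS^{m/2}}\leq\int_S\norm{R(t)X}_{\gS^m}^2\,dt.
\]
We use this with $S=E$ and $X=B_F^{1/2}$, take adjoints, and use it again with $S=F$ and $X=R(t)^*$. The result is
\begin{align}
\big\|B_E^{1/2}B_F^{1/2}\big\|_{\gS^m}^2&\leq\int_E\big\|B_F^{1/2}R(t)^*\big\|_{\gS^m}^2\,dt\nonumber\\
&\leq\int_E\int_F\norm{R(s)R(t)^*}_{\gS^m}^2\,ds\,dt.\label{eq:twice}
\end{align}
Here
\[
R(s)R(t)^*=\sqrt{V(s,x)}\;e^{z\Delta}\sqrt{V(t,x)},\qquad z=2\eps+i(s-t).
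\]
Since $\operatorname{Re}z>0$, the operator $e^{z\Delta}$ has norm at most one, and its kernel $(4\pi z)^{-d/2}e^{-|x-y|^2/(4z)}$ is bounded in modulus by $|t-s|^{-d/2}$. We may therefore apply the following variant of the Kato--Seiler--Simon inequality (compare~\cite[Thm.~4.1]{Simon} and~\cite[Lemma~1]{FLLS}), which is proved just below.

\begin{lemma}[Contractions with a bounded kernel]\label{lem:KSS}
Let $K$ be an operator on $L^2(\R^d)$ of norm at most one, with an integral kernel satisfying $|K(x,y)|\leq\kappa$. For all simple functions $f,g$ and all $2\leq m<\infty$,
\begin{equation}\label{eq:KSS}
\norm{fKg}_{\gS^m}\leq\kappa^{2/m}\norm{f}_{L^m}\norm{g}_{L^m}.
\end{equation}
\end{lemma}

Since $m=2q'$ and $d/m=1/p$, the lemma gives
\[
\norm{R(s)R(t)^*}_{\gS^m}^2\leq\frac{v(s)\,v(t)}{|t-s|^{2/p}}.
\]
We insert this in~\eqref{eq:twice} and use H\"older's inequality on $E\times F$ to get
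\[
\big\|B_E^{1/2}B_F^{1/2}\big\|_{\gS^m}^2\leq\norm{v}_{L^{p'}}^2\left(\int_E\int_F\frac{ds\,dt}{|t-s|^2}\right)^{\frac1p}.
\]
Together with~\eqref{eq:block}, this proves Lemma~\ref{lem:orth}.\qed

\begin{proof}[Proof of Lemma~\ref{lem:KSS}]
If $f$ and $g$ are indicator functions, the singular values of $fKg$ are at most one, so that
\[
\norm{fKg}_{\gS^m}^m\leq\norm{fKg}_{\gS^2}^2\leq\kappa^2\norm{f}_{L^m}^m\norm{g}_{L^m}^m.
\]
If $f$ and $g$ each take at most $n$ non-zero values, the triangle inequality then gives~\eqref{eq:KSS} with an extra factor $n^2$, in any dimension. We apply this weaker bound to $f^{\otimes L}K^{\otimes L}g^{\otimes L}=(fKg)^{\otimes L}$ on $L^2(\R^{dL})$. A non-zero value of $f^{\otimes L}$ is determined by how often each value of $f$ occurs as a factor, so there are at most $(L+1)^n$ of them, and likewise for $g^{\otimes L}$. The kernel of $K^{\otimes L}$ is bounded by $\kappa^L$, and all the norms involved are multiplicative under tensor products. Hence
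\[
\norm{fKg}_{\gS^m}^L\leq(L+1)^{2n}\Big(\kappa^{2/m}\norm{f}_{L^m}\norm{g}_{L^m}\Big)^L.
\]
Taking $L$th roots and letting $L\to\infty$ gives~\eqref{eq:KSS}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cut}: cutting the time axis}
Since $\mu$ has compact support and no atoms, there is a shortest closed interval of measure $1/3$, and it has positive length. The double integral is invariant under translations and dilations, so we may assume that this interval is $[-1,1]$. No interval of length $2$ has measure greater than $1/3$, since it could otherwise be shortened. Therefore $\mu([-2,2])\leq2/3$.

Among the $k$ disjoint sets
\[
\Big\{a<|t|\leq a+\frac1k\Big\},\qquad a=1,\ 1+\frac1k,\ \dots,\ 2-\frac1k,
\]
there is one of measure at most $1/k$. Call it $G$, and for the corresponding $a$ put $E=[-a,a]$ and $F=\{|t|>a+1/k\}$. Both have measure at most $2/3$, because $E\subset[-2,2]$ and $F\cap[-1,1]=\emptyset$. Finally, $E$ has length at most $4$ and lies at distance $1/k$ from $F$, so that
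\[
\int_E\int_F\frac{ds\,dt}{|t-s|^2}\leq4\int_{|\tau|>1/k}\frac{d\tau}{\tau^2}=8k.
\]
This completes the proof.\qed

\end{document}
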